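\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the sharp bound for\\ directed cycles of weight divisible by $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diwan proved that every integer-weighted complete digraph on $k+2\Omega(k)$ vertices has a directed cycle of weight divisible by $k$, where $\Omega(k)$ counts the prime factors of $k$ with multiplicity. We give a self-contained one-page proof that $k+1$ vertices suffice, which is best possible. The proof is a single induction and does not depend on the factorization of $k$. One more page extends the bound to all finite groups. The sharp bound was proved for groups of odd order, and announced for groups of even order, by Campbell, Gollin, Hendrey and Steiner.
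\end{abstract}

\section{Introduction}

A \emph{complete digraph} has both arcs $xy$ and $yx$ for all distinct vertices $x,y$. All paths and cycles are directed and simple, and cycles of length two are allowed.

\begin{theorem}\label{thm:cyclic}
Let $k\ge2$. Every complete digraph on at least $k+1$ vertices, with integer weights on its vertices and arcs, contains a cycle whose total weight is divisible by $k$.
\end{theorem}

This contains the main theorem of Diwan \cite[Theorem 1]{D}, which is the same statement with $k+2\Omega(k)$ in place of $k+1$. The value $k+1$ is optimal \cite{MS}: on the vertices $1,\dots,k$, give weight $1$ to the arcs $ij$ with $i<j$ and weight $0$ to everything else. Then every cycle has weight between $1$ and $k-1$.

More generally, let each arc $xy$ have a weight $w(xy)$ in a multiplicative group $\Gamma$. The weight of a path, or of a cycle read from a given vertex, is the ordered product of its arc weights. A cycle is \emph{balanced} if its weight is $1$; this does not depend on the starting vertex. For finite $\Gamma$, let $n(\Gamma)$ be the least $n$ such that every $\Gamma$-weighted complete digraph on $n$ vertices has a balanced cycle.

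\begin{theorem}\label{thm:group}
For every finite group $\Gamma$ we have $n(\Gamma)\le|\Gamma|+1$.
\end{theorem}

\paragraph{Previous results.}
Alon and Krivelevich \cite{AK} raised the problem and proved $n(\mathbb Z_k)=O(k\log k)$. M\'esz\'aros and Steiner \cite{MS} proved $n(\Gamma)\le8|\Gamma|$ for abelian groups. Berendsohn, Boyadzhiyska and Kozma \cite{BBK} and Akrami et al.\ \cite{A} proved $n(\Gamma)\le2|\Gamma|-1$ for all nontrivial finite groups. Sivashankar \cite{S1} recently gave a very short counting proof of $n(\Gamma)<e|\Gamma|+1$. These bounds do not imply Diwan's theorem. Two earlier proofs reach the leading constant~$1$.

Diwan's proof \cite{D} works for every cyclic group. It uses a structure lemma for ``near arithmetic progressions'' in $\mathbb Z_k$, a double induction involving the divisors of $k$, and a long case analysis of digraphs with weights in $\{0,a,-a\}$.

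Campbell, Gollin, Hendrey and Steiner \cite{CGHS} proved Theorem~\ref{thm:group} for groups of odd order. Their proof is short for prime order. For composite odd order it adds an induction over subgroups, two relabelling operations, and two extremal augmentation arguments. They announced the even case for a sequel, noting that it requires ``a long technical analysis''. I am not aware that the sequel has appeared, and the 2026 papers \cite{S1,S2} still describe it as forthcoming.

\paragraph{What is new.}
The main contribution is the proof of Theorem~\ref{thm:cyclic} in Section~\ref{sec:cyclic}. It treats all $k$ at once and uses no subgroups, relabellings, structure theory or outside results. Section~\ref{sec:group}, which is not needed for Theorem~\ref{thm:cyclic}, proves Theorem~\ref{thm:group}. To my knowledge these are the first available proofs of the two theorems that cover all even orders. The statements themselves were announced in \cite{CGHS}.

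Several ingredients are borrowed. Counting the distinct weights of paths with fixed ends goes back to \cite{AK} and is central to \cite{CGHS,D}. Step (a) below, and the idea of following its arcs around a cycle, come from \cite[Lemma 2.1]{CGHS}. Step (b) is a variant of the two-vertex deletion in \cite[Lemma 2]{D}. The new idea is to regard the path weights as complex numbers and \emph{add them up}. Step (a) forces these sums to vanish, which turns the near-equalities in (b) into equalities. One more use of the induction hypothesis, with a different starting vertex, then finishes the proof.

\section{Proof of Theorem~\ref{thm:cyclic}}\label{sec:cyclic}

Weights are multiplied along paths and cycles, as above. For a vertex set $U$ and vertices $r\notin U$ and $x\in U$, let $W(r,U,x)$ be the set of weights of the paths from $r$ to $x$ inside $U\cup\{r\}$. For a set $A$ of weights, write $Ag=\{ag:a\in A\}$.

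\begin{lemma}\label{lem:paths}
Let the arcs of a complete digraph be weighted by nonzero complex numbers. Let $U$ be a set of $n\ge1$ vertices that contains no balanced cycle, and let $r$ be a vertex outside $U$. Then $|W(r,U,x)|\ge n$ for some $x\in U$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $U$ and $r$ simultaneously. The case $n=1$ is trivial. Let $n\ge2$, put $A_x=W(r,U,x)$, and suppose that $|A_x|\le n-1$ for all $x\in U$. A path to $y$ that avoids $x$ can be extended by the arc $yx$. So, for distinct $x,y\in U$,
\begin{equation}\label{eq:extend}
 W(r,U\setminus\{x\},y)\,w(yx)\ \subseteq\ A_x\cap\bigl(A_y\,w(yx)\bigr).
\end{equation}
We apply the induction hypothesis three times.

\begin{enumerate}
\item[(a)] \emph{For each $x\in U$ we have $|A_x|=n-1$, and $A_x=A_y\,w(yx)$ for some $y\in U\setminus\{x\}$.}

Induction for $U\setminus\{x\}$ gives a vertex $y$ for which the left side of \eqref{eq:extend} has at least $n-1$ elements. Both $A_x$ and $A_y\,w(yx)$ have at most $n-1$ elements, so both equal that set.

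\item[(b)] \emph{For all distinct $x,y\in U$, the sets $A_x$ and $A_y\,w(yx)$ share at least $n-2$ elements.}

This is trivial if $n=2$. Otherwise, induction for $U\setminus\{x,y\}$ gives $n-2$ paths of distinct weights from $r$ to one vertex $z$, all avoiding $x$ and $y$. Append the arc $zy$ and use \eqref{eq:extend}.

\item[(c)] \emph{For each $x\in U$, the cycles in $U$ through $x$ have at least $n-1$ distinct weights.}

Induction for $U\setminus\{x\}$, with $x$ in the role of $r$, gives $n-1$ paths in $U$ of distinct weights from $x$ to one vertex $z\ne x$. Append the arc $zx$.
\end{enumerate}

Let $s_x\in\mathbb C$ be the sum of the elements of $A_x$. Suppose that some $s_x$ is nonzero. By (a) there is $y\ne x$ with $s_x=s_y\,w(yx)$, and then $s_y\ne0$ too. Repeating this step until a vertex recurs, we find a cycle in $U$ on which every arc $uv$ has weight $s_v/s_u$. This cycle is balanced, a contradiction. Hence $s_x=0$ for all $x\in U$.

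For distinct $x,y\in U$, the sets $A_x$ and $A_y\,w(yx)$ now have $n-1$ elements each, share at least $n-2$ of them, and have the same sum, namely $0$. So they are equal.

Fix $x\in U$ and $a\in A_x$. Applying these equalities around any cycle $C$ in $U$ through $x$ gives $A_x\,w(C)=A_x$, so $a\,w(C)\in A_x$. By (c) there are at least $n-1$ distinct elements $a\,w(C)$. None of them equals $a$, because no such $C$ is balanced. Thus $|A_x|\ge n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Move the weight of each vertex onto every arc leaving it; this preserves the total weight of every cycle. Then replace each arc weight $m$ by $e^{2\pi i m/k}$. We need a balanced cycle. Choose a set $U$ of $k$ vertices and a vertex $r\notin U$. If $U$ contains no balanced cycle, Lemma~\ref{lem:paths} gives $x\in U$ such that $W(r,U,x)$ consists of all the $k$th roots of unity. So some path from $r$ to $x$ has weight $w(xr)^{-1}$, and the arc $xr$ closes it to a balanced cycle.
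\end{proof}

\section{Arbitrary finite groups}\label{sec:group}

In a general group we cannot add the weights, and we use the following fact instead. For abelian groups it is immediate, since $Ag\setminus A$ is then a nonempty union of cosets of $H$. The general case follows by the classical atom method of Mader and Hamidoune \cite{M,H}, and we include the argument.

\begin{lemma}\label{lem:atom}
Let $H$ be a subgroup of a finite group $\Gamma$. If $A\subseteq\Gamma$ and $g\in\Gamma$ satisfy $AH=A$ and $Ag\ne A$, then $|Ag\setminus A|\ge|H|$.
\end{lemma}

\begin{proof}
Let $G=\langle H,g\rangle$. For some left coset $tG$, the set $A\cap tG$ is not invariant under right multiplication by $g$. Replacing $A$ by $t^{-1}(A\cap tG)$ preserves the hypotheses and does not increase $|Ag\setminus A|$. So we may assume $\Gamma=G$.

Let $\mathcal F$ be the family of nonempty proper subsets $X$ of $\Gamma$ with $XH=X$. Note that $A\in\mathcal F$. Put $\partial X=|Xg\setminus X|=|X\setminus Xg|$. Both $\mathcal F$ and $\partial$ are invariant under left translation and under complementation. Since $\partial X$ counts the arcs $t\to tg$ that leave $X$, we have the usual cut inequality
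\[
 \partial(X\cap Y)+\partial(X\cup Y)\le\partial X+\partial Y .
\]
Choose $X\in\mathcal F$ with $\partial X$ minimum and, subject to this, with $|X|$ minimum. Then $|X|\le|\Gamma|/2$, and by translating we may assume $1\in X$.

Let $t\in X$. The sets $X$ and $tX$ both contain $t$, so $X\cap tX$ and $X\cup tX$ both lie in $\mathcal F$. The cut inequality gives $\partial(X\cap tX)=\partial X$, and the minimality of $|X|$ gives $tX=X$. Hence $X$ is a subgroup. It is proper and contains $H$, so $g\notin X$ and $Xg\cap X=\emptyset$. Therefore $\partial A\ge\partial X=|X|\ge|H|$.
\end{proof}

\begin{lemma}\label{lem:general}
Lemma~\ref{lem:paths} also holds for weights in any finite group $\Gamma$.
\end{lemma}

\begin{proof}
Begin the induction as before: let $n\ge2$ and suppose that $|A_x|\le n-1$ for all $x\in U$. Statements (a) and (b) hold with the same proofs. Let $H_x=\{h\in\Gamma:A_xh=A_x\}$. Since $A_x$ is a union of left cosets of this subgroup,
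\begin{equation}\label{eq:div}
 |H_x|\ \text{ divides }\ n-1 .
\end{equation}
Call $x,y\in U$ \emph{equivalent} if $A_x=A_yg$ for some $g\in\Gamma$. In that case $H_x$ and $H_y$ are conjugate. We claim that every equivalence class $Q$ and every $x\in Q$ satisfy
\begin{equation}\label{eq:chain}
 2\le|Q|\le|H_x|\le2 .
\end{equation}
This gives a contradiction: $n$ is even because all classes have size $2$, while $n-1$ is even by \eqref{eq:div}. It remains to prove the three inequalities in \eqref{eq:chain}.

\smallskip
\emph{First inequality.} Follow the arcs given by (a) backwards from $x$. We stay in $Q$ and find a cycle on which every arc $uv$ satisfies $A_v=A_u\,w(uv)$. So $|Q|\ge2$. The weight of this cycle, read from one of its vertices $v$, is a nonidentity element of $H_v$. By conjugacy $|H_x|\ge2$, and this holds for every $x\in U$.

\smallskip
\emph{Second inequality.} Let $u,v\in Q$ be distinct. The set $A_u\,w(uv)$ is a right translate of $A_v$, and by (b) it has at most one element outside $A_v$. Since $|H_v|\ge2$, Lemma~\ref{lem:atom} gives $A_u\,w(uv)=A_v$. So every cycle in $Q$ through $x$, read from $x$, has its weight in $H_x\setminus\{1\}$. As in (c), induction for $Q\setminus\{x\}$ with $x$ in the role of $r$ shows that these cycles have at least $|Q|-1$ distinct weights. Hence $|Q|\le|H_x|$.

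\smallskip
\emph{Third inequality.} By \eqref{eq:div} we have $|Q|\le|H_x|\le n-1$, so there is $y\in U\setminus Q$. Put $B=A_y\,w(yx)$. Then $B\ne A_x$, so (a) and (b) give $|A_x\setminus B|=|B\setminus A_x|=1$. Since $B$ is a right translate of $A_y$ and $|H_y|\ge2$, there is $g\ne1$ with $Bg=B$. We have $A_xg\ne A_x$, for otherwise right multiplication by $g$ would fix the single element of $A_x\setminus B$. Lemma~\ref{lem:atom} now gives
\[
 |H_x|\le|A_xg\setminus A_x|\le|A_xg\setminus Bg|+|B\setminus A_x|=2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Take a $\Gamma$-weighted complete digraph on $|\Gamma|+1$ vertices. Let $r$ be a vertex and let $U$ be the set of the other vertices. If $U$ contains no balanced cycle, Lemma~\ref{lem:general} gives $x\in U$ with $W(r,U,x)=\Gamma$. A path from $r$ to $x$ of weight $w(xr)^{-1}$, followed by the arc $xr$, is then a balanced cycle.
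\end{proof}

\end{document}
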